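\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scr}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NC}{\mathrm{OPT}_{\mathrm{nc}}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vol}{\mathrm{vol}}

\title{Online Bipartite Matching Against the Non-Committal Benchmark}
\author{Claude}
\date{Autonomous unpublished manuscript}

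\begin{document}
\maketitle

\begin{abstract}
We study online bipartite matching in the probe-commit model, and measure performance against the \emph{non-committal benchmark}. This benchmark obeys the same probing constraints as the algorithm, but picks its matching only after all of its probes are made. Borodin and MacRury asked whether their competitive ratios extend to this benchmark, and suggested that $0.51$ may be optimal. We prove the following.
\begin{itemize}
\item For known i.i.d.\ arrivals and patience or matroid constraints, there is an asymptotic ratio of $0.633>1-1/e$ for vertex weights, and of $0.514$ for edge weights.
\item For arbitrary downward-closed constraints, the optimal asymptotic ratio for known i.i.d.\ arrivals and vertex weights lies between $0.591$ and $2/3$. For non-identical distributions and adversarial arrivals, no algorithm is $0.498$-competitive, so the ratio $1/2$ does not extend.
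\end{itemize}
The proofs rest on two results of independent interest. The first bounds the benchmark by a mixed volume of convex bodies. This extends one direction of the Poisson--exponential duality of D\"utting, Feldman and Molina from maximum matchings to adaptive probing. The second shows that the adaptivity gap of the expected maximum under downward-closed constraints lies between $3/2$ and $25/16$. The upper bound known for general submodular objectives is $2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a stochastic matching problem, each edge of a graph exists with a known probability, and an algorithm must \emph{probe} the edge to find out whether it does. Since the work of Chen et al.~\cite{Chen}, two restrictions have usually been imposed. Each vertex has limited \emph{patience} for probes, and the algorithm must \emph{commit}: it cannot hold on to an edge which exists while it looks for a better one. Bansal et al.~\cite{Bansal} introduced the online bipartite version, in which buyers are drawn i.i.d.\ from a known distribution and are offered items one at a time.

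A competitive ratio for this problem depends on which of the restrictions also bind the benchmark. The benchmark must respect patience, since otherwise no constant ratio is possible. There is no such reason for it to respect commitment. Indeed, the linear program (LP) of \cite{Bansal} also bounds the \emph{non-committal benchmark}, which probes first and chooses a maximum weight matching afterwards. The ratio of $0.46$ due to Brubach et al.~\cite{Brubach} therefore holds against this benchmark. However, Fata et al.~\cite{Fata} showed that a comparison with this LP cannot give more than about $0.51$.

Borodin and MacRury~\cite{BM} passed this barrier with a configuration LP. For independent buyers with known distributions, they attained ratios of $1-1/e$ in random order and $1/2$ in adversarial order, under arbitrary downward-closed probing constraints. Their LP bounds only a benchmark which itself commits (the two benchmarks are also compared in~\cite{BMR}). They asked whether the same results hold against the non-committal benchmark, and suggested on the basis of \cite{Fata} that $0.51$ may be the optimal ratio. When patience is unbounded, the LP of Gamlath et al.~\cite{Gamlath} applies to both benchmarks, so the question concerns constraints which bind.

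We show that the answer depends on the model. For i.i.d.\ buyers with patience values, the ratio $1-1/e$ remains attainable for vertex weights, and $0.51$ can be beaten for edge weights. In contrast, the ratio $1/2$ for adversarial arrivals and downward-closed constraints is no longer attainable. We also give constant ratios for downward-closed constraints in each edge-weighted model of~\cite{BM}.

Our i.i.d.\ results build on recent work on matching without probing. D\"utting, Feldman and Molina~\cite{DFM} proved that the expected optimum under Poisson arrivals equals the expected value of an LP with independent exponential budgets. They used this to attain the ratio $1-e^{1-e}$ for unweighted graphs, matching the upper bound of Chierichetti et al.~\cite{CGPV}. Afshinmehr and Ashuri~\cite{AA} extended this ratio to edge weights with free disposal. Without disposal, the optimal ratio is now known to lie between $0.700$ and $0.702$ \cite{AA,FM}.

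Our results fall short of a full solution in several ways. None of our ratios is tight, the i.i.d.\ ratios are asymptotic in the number of arrivals, and we make no claims about running time. For non-identical distributions in random order we reach only $0.500$ with patience values, so the suggested value of $0.51$ is not ruled out there. We also do not resolve the first open problem of \cite{BM}, which is to find the optimal ratio for prophet secretary matching.

\section{Preliminaries}\label{sec:prelim}

A \textbf{stochastic graph} is a bipartite graph $G=(U,V,E)$ with $E=U\times V$, weights $w_e\ge0$ and probabilities $p_e$. Each edge $e$ is \textbf{active} independently with probability $p_e$. Each online vertex $v\in V$ has a \textbf{probing constraint} $\scr{C}_v$, which is a non-empty downward-closed family of subsets of its edges $\partial(v)$. It is a \textbf{matroid constraint} if it consists of the independent sets of a matroid. A patience value corresponds to a uniform matroid. We write $m:=|U|$. In $\R^U$, we write $\one_u$ for the unit vector of $u$ and $\one$ for the all-ones vector.

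An \textbf{online probing algorithm} knows $U$. When $v$ arrives, it learns $\scr{C}_v$ and the weights and probabilities of $\partial(v)$. It then probes edges of $\partial(v)$ one at a time, keeping the probed set in $\scr{C}_v$. On finding an active edge, it must match or abandon that edge before it probes again. With \textbf{free disposal}, an offline vertex may be matched repeatedly, and only its heaviest edge counts. An instance is \textbf{vertex-weighted} if $w_{u,v}$ depends only on $u$. Disposal is useless in such an instance, so every guarantee for free disposal also holds for vertex weights without disposal.

A \textbf{known i.d.\ input} consists of a finite set $B$ of types and $n$ distributions $r_1,\dots,r_n$ on $B$. A type specifies weights, probabilities and a probing constraint. Independently for each $i$, the vertex $v_i$ has type $b$ with probability $r_i(b)$, and both $i$ and $b$ are revealed on arrival. The input is \textbf{known i.i.d.} if all $r_i$ equal one distribution $r$. In the \textbf{worst-case instance model}, the algorithm initially knows only $U$ and $n=|V|$. The arrival order is fixed by an oblivious adversary (\textbf{AOM}) or is uniformly random (\textbf{ROM}). An \textbf{asymptotic} ratio is one which holds up to a term that tends to $0$ as $n\to\infty$, uniformly over inputs.

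\subsection{Benchmark}

The \textbf{non-committal benchmark} knows $G$, but not which edges are active. It probes edges adaptively in any order, and may move back and forth between online vertices. The set probed at each $v$ must belong to $\scr{C}_v$. It then outputs a maximum weight matching of the edges it found to be active. We let $\NC(G)$ be the largest expected weight attainable in this way. When $G$ is random, we compete against $\E[\NC(G)]$.

\subsection{Two Polytopes}

Fix an online vertex or type $v$. A \emph{non-committal strategy} probes $\partial(v)$ adaptively within $\scr{C}_v$, and then selects at most one edge which it found to be active. Its \emph{selection vector} $x\in\R^U$ gives the probability $x_u$ of selecting $(u,v)$. Let $\scr{N}_v$ be the set of selection vectors of randomized strategies. This is a downward-closed polytope contained in
\[
\Delta:=\Big\{x\in\R^U_{\ge0}:\sum_u x_u\le1\Big\}.
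\]
Let $\scr{K}_v\subseteq\scr{N}_v$ be the polytope obtained from the following strategies: draw an ordered set of $\scr{C}_v$ at random, probe it in order, and stop at the first active edge. If this edge is $(u,v)$, we say that $v$ \textbf{proposes} to $u$. An online algorithm can make $v$ propose according to any $x\in\scr{K}_v$, and can accept or decline the proposal on the spot.

\begin{definition}
For $\kappa\in(0,1]$, an input is \textbf{$\kappa$-committable} if $\kappa\,\scr{N}_v\subseteq\scr{K}_v$ for each of its online vertices or types $v$.
\end{definition}

\section{Contributions and Techniques}\label{sec:contributions}

Table~\ref{tab:results} lists our competitive ratios. We state the main results below, and outline the proofs in Section~\ref{sec:overview}.

\begin{table}[H]
\centering
\begin{tabular}{c|c|c}\hline
 & Downward-closed & Patience or matroid\\ \hline
Known I.I.D., vertex weights & $\ge\mathbf{0.591}$ [\S\ref{sec:iid}] & $0.46$ \cite{Brubach} $\to\ \ge\mathbf{0.633}$ [\S\ref{sec:iid}]\\
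or free disposal & $\le\mathbf{2/3}$ [\S\ref{sec:hardness}] & $\le0.821$ \cite{CGPV}\\ \hline
Known I.I.D., edge weights & $\ge\mathbf{0.472}$ [\S\ref{sec:id}] & $0.46$ \cite{Brubach} $\to\ \ge\mathbf{0.514}$ [\S\ref{sec:iid}]\\
 & $\le\mathbf{2/3}$ [\S\ref{sec:hardness}] & $\le0.702$ \cite{AA}\\ \hline
Known I.D., ROM & $\ge\mathbf{0.472}$ [\S\ref{sec:id}] & $\ge\mathbf{0.500}$ [\S\ref{sec:id}]\\
 & $\le\mathbf{2/3}$ [\S\ref{sec:hardness}] & $\le0.702$ \cite{AA}\\ \hline
Known I.D., AOM & $\ge\mathbf{0.390}$ [\S\ref{sec:id}] & $\ge\mathbf{0.409}$ [\S\ref{sec:id}]\\
 & $<\mathbf{0.498}$ [\S\ref{sec:hardness}] & $\le1/2$ \cite{KS}\\ \hline
Worst-case, ROM & $\ge\mathbf{0.289}$ [\S\ref{sec:id}] & $\ge\mathbf{0.303}$ [\S\ref{sec:id}]\\
 & $\le1/e$ \cite{KRTV} & $\le1/e$ \cite{KRTV}\\ \hline
\end{tabular}
\caption{Bounds on the optimal ratio against the non-committal benchmark, with ours in bold. The last four rows allow edge weights and no disposal. The bound of $0.46$ is for patience values. The ratios from Section~\ref{sec:iid} and those in the last row are asymptotic.}
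\label{tab:results}
\end{table}

\textbf{A Single Online Vertex.}
Let $X_1,\dots,X_n$ be independent non-negative random variables with finite supports, and let $\scr{C}$ be a downward-closed family of subsets of $[n]$. Define
\[
f(S):=\E\big[\max_{i\in S}X_i\big],\qquad f^*:=\max_{S\in\scr{C}}f(S),
\]
where an empty maximum is $0$. An \emph{adaptive policy} observes the variables one at a time, keeping the observed set in $\scr{C}$.

\begin{theorem}\label{thm:gap}
The largest value $M$ seen by an adaptive policy satisfies $\E[M]\le\frac{25}{16}f^*$. If $\scr{C}$ is a matroid, then $\E[M]\le\frac{36}{25}f^*$.
\end{theorem}

The first constant cannot be lowered below $3/2$ (Example~\ref{ex:gap}). The best earlier bounds we know of are those for general monotone submodular objectives. They are $2$ for arbitrary constraints \cite{BSZ}, improving on \cite{GNS}, and $e/(e-1)$ for matroids \cite{AN}. Note that $25/16<e/(e-1)$.

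\begin{corollary}\label{cor:kappa}
Every input is $\frac{16}{25}$-committable. Every input with matroid constraints is $\frac{25}{36}$-committable.
\end{corollary}

\textbf{Known I.I.D.\ Instance.}
Our main algorithmic result is the following.

\begin{theorem}\label{thm:iid}
Consider known i.i.d.\ inputs with $n$ arrivals.
\begin{enumerate}
\item For $\kappa$-committable inputs with vertex weights or free disposal, there is an online probing algorithm with competitive ratio $1-\exp(1-e^{\kappa})-3/\sqrt n$.
\item For matroid constraints and edge weights without disposal, there is an online probing algorithm with competitive ratio $0.514-3/\sqrt n$.
\end{enumerate}
\end{theorem}

The constant in the first part exceeds $0.591$ for $\kappa=16/25$. For $\kappa=25/36>\ln2$, it exceeds $0.633$.

\textbf{Other Instance Models.}
For non-identical distributions and for worst-case instances, Corollary~\ref{cor:kappa} combines with standard rounding arguments (Theorem~\ref{thm:id}). The loss in the AOM cannot be avoided entirely, as we prove an upper bound of $122/245<1/2$ (Theorem~\ref{thm:hardness}). Against the non-committal benchmark, prophet matching with probing is thus strictly harder than prophet matching without it.

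\subsection{An Overview of Our Techniques}\label{sec:overview}

\textbf{Bounding the adaptivity gap:}
Following \cite{GNS,BSZ}, we compare $M$ with $f(S)$, where $S$ is the random set observed by the policy. Used alone, this comparison can lose a factor of $2$. We also use that $f(S)\le f^*$ holds on \emph{every} path of the decision tree. This implies that adaptivity stops helping once $M>f^*$. It also lets us charge the loss at levels above $f^*$ to the levels below $f^*$, where an explicit supermartingale bounds the total.

\textbf{Relaxing the benchmark:}
To benefit from i.i.d.\ arrivals, we need more than the fact that the benchmark matches each offline vertex at most once in expectation. Suppose that the number of online vertices of type $b$ is Poisson with mean $\lambda_b$, independently over $b\in B$. For non-negative gains $g=(g_{u,b})$ and budgets $\theta=(\theta_u)$, let $\LP(g,\theta)$ be the value of the following program:
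\begin{equation}\label{LP:budget}\tag{LP-budget}
\begin{aligned}
\text{maximize}\quad&\sum_{b\in B}\lambda_b\sum_{u\in U}g_{u,b}\,x_{u,b}\\
\text{subject to}\quad&\sum_{b\in B}\lambda_b\,x_{u,b}\le\theta_u&&\forall u\in U\\
&x_b:=(x_{u,b})_{u\in U}\in\scr{N}_b&&\forall b\in B.
\end{aligned}
\end{equation}
Throughout, $Z=(Z_u)_{u\in U}$ is a vector of independent exponential variables of mean $1$.

\begin{theorem}\label{thm:relaxation}
For Poisson arrivals, $\E[\NC(G)]\le\E[\LP(w,Z)]$.
\end{theorem}

Without probing, this holds with equality and is due to D\"utting et al.~\cite{DFM}. Our benchmark knows all the types and lets its probes at one vertex depend on outcomes at the others, so it is not the maximum matching of a Poisson graph. We assign a convex body to each online vertex and take the \emph{mixed volume} of these bodies. Mixed volumes are monotone and multilinear, so this quantity is a supermartingale as the benchmark probes. Its Poisson average is a sum of ordinary volumes, from which the exponential budgets appear. The construction was suggested by Postnikov's description of mixed volumes of coordinate simplices in terms of matchings~\cite{Postnikov}.

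\textbf{Defining the probing algorithms:}
Each algorithm computes a point of $\scr{N}_b$ and proposes according to $\kappa$ times that point. Under Poisson arrivals, this has the effect of shortening the horizon from $1$ to $\kappa$. For free disposal, we then use the policy and potential function of Afshinmehr and Ashuri~\cite{AA}. Without disposal, we resample the budgets at each arrival, and change halfway through the process how they are correlated with availability.

\section{The Adaptivity Gap of a Single Online Vertex}\label{sec:single}

We first derive the corollary, and record a fact about policies which commit.

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
Fix $v$ and $g\in\R^U$. Let $X_u$ equal $\max(g_u,0)$ if $(u,v)$ is active, and $0$ otherwise. Then $\max_{x\in\scr{N}_v}g\cdot x$ is the optimal value of $\E[M]$ over adaptive policies. Given $S\in\scr{C}_v$, we can probe its edges with $g_u>0$ in non-increasing order of $g_u$, so $\max_{x\in\scr{K}_v}g\cdot x\ge f^*$. By Theorem~\ref{thm:gap}, the support function of $\kappa\,\scr{N}_v$ is at most that of $\scr{K}_v$. The inclusion follows since both sets are compact and convex.
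\end{proof}

\begin{lemma}\label{lem:stop}
Suppose that a randomized adaptive policy may accept one variable, and must do so immediately after observing it. The expected value it accepts is at most $f^*$.
\end{lemma}
\begin{proof}
Let $W(T)$ be the optimal continuation value after the set $T$ has been observed and rejected. By independence, it does not depend on the rejected values. We show by downward induction that $W(T)\le f(S)$ for some $S$ disjoint from $T$ with $S\cup T\in\scr{C}$. If $T$ is maximal, then $W(T)=0$. Otherwise, $W(T)=\E[\max(X_i,W(T\cup\{i\}))]$ for some $i$. Let $S'$ be the set given by induction for $T\cup\{i\}$. By Jensen's inequality, $W(T)\le\E[\max(X_i,f(S'))]\le f(S'\cup\{i\})$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:gap} for Downward-Closed Constraints}

We may assume that $f^*=1$ and that the policy is deterministic. Once the policy stops, we let it observe copies of the constant $0$, so that there are exactly $n$ steps. Let $i_t$ be the index observed in step $t$. After $t$ steps, let $S_t$ be the observed set and $M_t$ the largest observed value. Write $F_i(y):=\P[X_i\le y]$, and define
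\[
Q_t(y):=\prod_{i\in S_t}F_i(y),\qquad C_t:=f(S_t)=\int_0^\infty(1-Q_t(y))\,dy.
\]
Thus $Q_t$ is the distribution function of the maximum of a \emph{fresh} copy of the observed variables. We always have $C_t\le1$, and in particular $Q_t(1)>0$. Let $\tau$ be the first step with $M_\tau>1$, or $n$ if there is none.

\begin{lemma}\label{lem:after}
$\E[M_n]\le1+\E[M_\tau-C_\tau]$.
\end{lemma}
\begin{proof}
Condition on a history of length $t-1$ with $M_{t-1}>1$. Let $M'$ be an independent variable with distribution function $Q_{t-1}$. Its mean is $C_{t-1}\le1<M_{t-1}$. By Jensen's inequality,
\[
\E[M_t-M_{t-1}]=\E[(X_{i_t}-M_{t-1})^+]\le\E[(X_{i_t}-C_{t-1})^+]\le\E[(X_{i_t}-M')^+]=C_t-C_{t-1}.
\]
Hence $M_t-C_t$ is a supermartingale from time $\tau$ onwards. The lemma follows as $C_n\le1$.
\end{proof}

From now on we modify the policy so that it stops at $\tau$. It remains to prove that
\begin{equation}\label{eqn:goal}
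\E[M_n-C_n]=\int_0^\infty D(y)\,dy\le\frac9{16},\qquad\text{where }D(y):=\E[Q_n(y)]-\P[M_n\le y].
\end{equation}
For $y\in[0,1]$, define
\[
R(y):=\frac12\,\E\left[\one_{[M_n\le1]}\,(1-Q_n(1))\,\frac{Q_n(y)}{Q_n(1)}\right].
\]
Inequality \eqref{eqn:goal} follows at once from the next two lemmas.

\begin{lemma}\label{lem:high}
$\int_1^\infty D(y)\,dy\le\int_0^1R(y)\,dy$.
\end{lemma}
\begin{proof}
Let $\widetilde\E$ denote expectation when each observed variable is conditioned to be at most $1$. For any function $Y$ of the first $t$ observations,
\begin{equation}\label{eqn:tilt}
\E[\one_{[M_t\le1]}\,Y]=\widetilde\E[Q_t(1)\,Y].
\end{equation}
Fix $y>1$. If $M_{t-1}\le1$, then step $t$ changes $Q(y)-\one_{[M\le y]}$ by $(1-F_{i_t}(y))(1-Q_{t-1}(y))$ in conditional expectation. Otherwise the policy has stopped and nothing changes. Using \eqref{eqn:tilt} and then $Q_{t-1}(1)\le Q_{t-1}(y)$,
\begin{align*}
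D(y)&=\widetilde\E\Big[\sum_{t}Q_{t-1}(1)\,(1-F_{i_t}(y))\,(1-Q_{t-1}(y))\Big]\\
&\le\widetilde\E\Big[\sum_t\big(Q_{t-1}(y)-Q_t(y)\big)(1-Q_{t-1}(y))\Big]\le\frac12\,\widetilde\E\big[(1-Q_n(y))^2\big].
\end{align*}
On every path, $C_n\le1$ says that $\int_1^\infty(1-Q_n(y))\,dy\le\int_0^1Q_n(y)\,dy$. Since $Q_n$ is non-decreasing,
\[
\int_1^\infty(1-Q_n(y))^2\,dy\le(1-Q_n(1))\int_0^1Q_n(y)\,dy.
\]
Taking $\widetilde\E$ and applying \eqref{eqn:tilt} once more proves the lemma.
\end{proof}

\begin{lemma}\label{lem:low}
For each $y\in[0,1]$, we have $D(y)+R(y)\le9/16$.
\end{lemma}
\begin{proof}
Let $b_t:=Q_t(1)$ and $r_t:=Q_t(y)/Q_t(1)$, both of which are at most $1$. Define $\phi(b):=\frac b2+\frac1{16b}$. The AM--GM inequality gives $(1+b)/2\le2\phi(b)$. Set
\[
Y_t:=\begin{cases}
r_t\,b_t&\text{if }M_t>1,\\
r_t\,(1+b_t)/2&\text{if }y<M_t\le1,\\
r_t\,\phi(b_t)&\text{if }M_t\le y.
\end{cases}
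\]
Now $D(y)+R(y)$ is the expectation of $r_nb_n-\one_{[M_n\le y]}+\frac12\one_{[M_n\le1]}(1-b_n)r_n$. This quantity equals $Y_n$ in the first two cases, and is at most $0$ in the third. Since $Y_0=\phi(1)=9/16$, it suffices to show that $(Y_t)$ is a supermartingale.

Suppose that the current values are $r$ and $b$, and that $X_i$ is observed next. Let $\beta:=F_i(1)$ and $\rho:=F_i(y)/F_i(1)$. The new values are $r\rho$ and $b\beta$, whatever the outcome. The outcome exceeds $1$ with probability $1-\beta$, lies in $(y,1]$ with probability $\beta(1-\rho)$, and is at most $y$ with probability $\beta\rho$. We use that $\beta-\beta^2/2\le1/2$.

In the first case the policy has stopped and $Y$ is constant. In the second case, the expected new value is
\[
r\rho\Big[(1-\beta)b\beta+\beta\,\frac{1+b\beta}2\Big]=r\rho\Big[\frac\beta2+b\Big(\beta-\frac{\beta^2}2\Big)\Big]\le r\,\frac{1+b}2.
\]
In the third case, it is
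\begin{align*}
r\rho\Big[(1-\beta)b\beta+\beta(1-\rho)\frac{1+b\beta}2+\beta\rho\,\phi(b\beta)\Big]
&\le r\Big[(1-\beta)b\beta+(2\rho-\rho^2)\,\beta\,\phi(b\beta)\Big]\\
&\le r\Big[b\Big(\beta-\frac{\beta^2}2\Big)+\frac1{16b}\Big]\le r\,\phi(b).\qedhere
\end{align*}
\end{proof}

\begin{example}\label{ex:gap}
Consider one online vertex with edges $a_1,\dots,a_N,c_1,\dots,c_N$ to distinct offline vertices. Each $a_j$ has weight $1$ and probability $\eps$. Each $c_j$ has weight $(1-\eps)^j/\eps$ and probability $\eps$. A set may be probed if it is contained in $\{a_1,\dots,a_j,c_j\}$ for some $j$. Then $f^*\le\max_j\big(1-(1-\eps)^j+(1-\eps)^j\big)=1$. The benchmark can probe $a_1,a_2,\dots$ until it finds an active edge $a_j$, and then probe $c_j$. It earns at least
\[
\sum_{j=1}^N\eps(1-\eps)^{j-1}\big(1-\eps+(1-\eps)^j\big),
\]
which tends to $3/2$ as $N\to\infty$ and then $\eps\to0$.
\end{example}

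\subsection{Proving Theorem~\ref{thm:gap} for Matroid Constraints}

Let $x_i$ be the probability that the policy observes $X_i$, and let $N_y$ count the observed values which exceed $y$. Write $P(y):=\P[M>y]$ and $\nu(y):=\E[N_y]=\sum_ix_i\P[X_i>y]$.

The vector $x$ lies in the matroid polytope and $f$ is monotone submodular. By pipage rounding~\cite{CCPV}, $f^*$ is at least the expected value of $f$ on a set which contains each $i$ independently with probability $x_i$. Hence
\begin{equation}\label{eqn:pipage}
\int_0^\infty\big(1-e^{-\nu(y)}\big)\,dy\le f^*.
\end{equation}
This alone gives the bound $e/(e-1)$ of \cite{AN}. We improve it using a threshold policy.

If $\nu(0)\le1$, set $y_0:=0$ and call an observed value \emph{large} if it is positive. Otherwise, let $y_0>0$ be minimal with $\nu(y_0)\le1$. In this case, call a value large if it exceeds $y_0$, or if it equals $y_0$ and an independent coin lands heads. Choose the bias of the coin so that the number $N$ of large values has mean exactly $1$. In both cases let $\mu:=\P[N=0]$. Then
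\[
\E[(N-1)^+]=\E[N]-1+\mu\le\mu,
\]
with equality if $y_0>0$. Let $\pi(y)$ be the probability that the first large value exists and exceeds $y$. By Lemma~\ref{lem:stop},
\begin{equation}\label{eqn:threshold}
\int_0^\infty\pi(y)\,dy\le f^*.
\end{equation}
For $y\ge y_0$, each value above $y$ is large. For $y<y_0$, each large value is above $y$, and $P(y)=\nu(y)-\E[(N_y-1)^+]$. Dropping the argument $y$, we obtain
\begin{align}
P&\le\min(\nu,1-\mu),&\pi&\ge(\nu-\mu)^+&&\text{for }y\ge y_0,\label{eqn:above}\\
P&\le\min(1,\nu-\mu),&\pi&=1-\mu,\quad\nu\ge1&&\text{for }y<y_0.\label{eqn:below}
\end{align}

Suppose first that $\mu\ge1/4$. Since $\nu/(1-e^{-\nu})$ is increasing, the ratio $P/(1-e^{-\nu})$ is at most $\frac{3/4}{1-e^{-3/4}}<1.43$ under \eqref{eqn:above}, and at most $\frac1{1-e^{-5/4}}<1.41$ under \eqref{eqn:below}. Integrating and using \eqref{eqn:pipage} gives $\E[M]\le1.43f^*$.

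Now suppose that $\mu<1/4$. Let $a:=1.131$ and $b:=0.309$, so that $a+b=36/25$. By \eqref{eqn:pipage} and \eqref{eqn:threshold}, it suffices to show that $a(1-e^{-\nu})+b\pi-P\ge0$ for each $y$. Substitute the bounds on $P$ and $\pi$ into this expression. Under \eqref{eqn:above}, the result vanishes at $\nu=0$, is concave on $[0,\mu]$ and on $[\mu,1-\mu]$, and increases afterwards. Under \eqref{eqn:below}, it is concave on $[1,1+\mu]$ and increases afterwards. So we need only check the four quantities below. Each is concave in $\mu$, so it is enough to evaluate it at $\mu=0$ and $\mu=1/4$.
\[
\begin{array}{c|l|c|c}
\nu&\text{quantity}&\mu=0&\mu=1/4\\ \hline
\mu&a(1-e^{-\mu})-\mu&0&>0.0001\\
1-\mu&a(1-e^{\mu-1})+b(1-2\mu)-(1-\mu)&>0.02&>0.001\\
1&a(1-e^{-1})-(1-b)(1-\mu)&>0.02&>0.19\\
1+\mu&a(1-e^{-1-\mu})+b(1-\mu)-1&>0.02&>0.03
\end{array}
\]
This completes the proof of Theorem~\ref{thm:gap}.\qed

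\section{Relaxing the Non-Committal Benchmark via Mixed Volumes}\label{sec:mixed}

We use the following facts from \cite[Section 5.1]{Schneider}. For non-empty compact convex sets $A_1,\dots,A_N\subseteq\R^N$, the volume of the Minkowski sum $t_1A_1+\dots+t_NA_N$ is a homogeneous polynomial in $t_1,\dots,t_N\ge0$. Let $\MV(A_1,\dots,A_N)$ be its coefficient of $t_1\cdots t_N$, which is $N!$ times the usual mixed volume. Then $\MV$ is symmetric and non-negative. In each argument, it is monotone under inclusion and linear under non-negative Minkowski combinations. Finally, for any finite family $(A_b)$ of such sets and any $\lambda_b\ge0$,
\begin{equation}\label{eqn:minkowski}
\vol_N\Big(\sum_b\lambda_bA_b\Big)=\frac1{N!}\sum_{b_1,\dots,b_N}\lambda_{b_1}\cdots\lambda_{b_N}\,\MV(A_{b_1},\dots,A_{b_N}).
\end{equation}

A \textbf{profile} is a pair $(K,w)$, where $K\subseteq\Delta$ is a polytope containing $0$ and $w\in\R^U_{\ge0}$. The profile $(\Delta,0)$ is called a \textbf{dummy}. For $k\ge0$, we lift a profile to the polytope
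\[
L_k(K,w):=\Big\{(x,y,z)\in\R^U\times\R\times\R^k_{\ge0}\;:\;x\in K,\ \ 0\le y\le w\cdot x,\ \ \sum_jz_j\le1-\sum_ux_u\Big\}.
\]
The coordinate $y$ records value, and $z$ records the probability of staying unmatched. For a list $\scr{P}$ of $N=m+1+k$ profiles $(K_i,w_i)$, define
\[
\val(\scr{P}):=\MV\big(L_k(K_1,w_1),\dots,L_k(K_N,w_N)\big).
\]
A list of at most $m$ profiles has value $0$. We prove that $\val$ dominates matchings, that it dominates the benchmark, and that its Poisson average is at most $\E[\LP(w,Z)]$.

\begin{lemma}\label{lem:matching}
Suppose that $\scr{P}$ consists of profiles $(K_v,w_v)_{v\in V}$ and at least $m+1$ dummies. Let $\scr{M}\subseteq U\times V$ be a matching with $\one_u\in K_v$ for each $(u,v)\in\scr{M}$. Then $\val(\scr{P})\ge w(\scr{M})$.
\end{lemma}
\begin{proof}
Use dummies to extend $\scr{M}$ so that it covers $U$, and let $\omega_u$ be the weight of the edge at $u$. One further dummy and $k$ other profiles remain. We replace each lifted body by a subset, which cannot increase $\MV$:
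\begin{itemize}
\item The profile matched to $u$ gets the triangle $T_u:=\{(\xi\one_u,y,0):0\le\xi\le1,\ 0\le y\le\omega_u\xi\}$.
\item The further dummy gets $\Delta\times\{0\}\times\{0\}$.
\item The $j^{th}$ remaining profile gets the unit segment in direction $z_j$.
\end{itemize}
Scale these sets by $t_u$, $s$ and $s_j$, respectively, and add them. The sum is the product of the box $\prod_j[0,s_j]$ with the set
\[
\Big\{(\theta,y):\theta\ge0,\ \ \sum_u(\theta_u-t_u)^+\le s,\ \ 0\le y\le\sum_u\omega_u\min(\theta_u,t_u)\Big\}.
\]
Splitting according to $J=\{u:\theta_u>t_u\}$, the volume of the sum is
\[
\prod_js_j\cdot\sum_{J\subseteq U}\frac{s^{|J|}}{|J|!}\Big(\prod_{u\notin J}t_u\Big)\Big(\sum_{u\in J}\omega_ut_u+\frac12\sum_{u\notin J}\omega_ut_u\Big).
\]
Only singletons contribute to the monomial $s\prod_ut_u\prod_js_j$, and $J=\{u\}$ contributes $\omega_u$. Its coefficient is therefore $\sum_u\omega_u=w(\scr{M})$.
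\end{proof}

\begin{lemma}\label{lem:benchmark}
Let $G$ be a stochastic graph. If $\scr{P}$ consists of the profiles $(\scr{N}_v,w_v)_{v\in V}$ and at least $m+1$ dummies, then $\NC(G)\le\val(\scr{P})$.
\end{lemma}
\begin{proof}
At any point in the execution of the benchmark, let $K_v$ be the set of selection vectors of non-committal strategies at $v$ which continue from the probes already made there, conditional on their outcomes. Such a strategy may select an edge which was found to be active earlier. Initially $K_v=\scr{N}_v$.

Suppose that the benchmark next probes $e\in\partial(v)$. Then $K_v$ becomes some $K^1$ with probability $p_e$ and some $K^0$ otherwise, and the other profiles do not change. Probing $e$ first is one way to continue at $v$, so $p_eK^1+(1-p_e)K^0\subseteq K_v$. The remaining constraints which define $L_k$ are affine, and hence
\[
p_e\,L_k(K^1,w_v)+(1-p_e)\,L_k(K^0,w_v)\subseteq L_k(K_v,w_v).
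\]
Since $\MV$ is monotone and multilinear, the value of the current list is a supermartingale. When the benchmark stops, $\one_u\in K_v$ for each edge $(u,v)$ found to be active. By Lemma~\ref{lem:matching}, the final value is at least the weight of the matching returned.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relaxation}]
Add a type $0$ whose profile is the dummy, and give it Poisson mean $\lambda_0$. Let $\scr{P}$ be the resulting random list, and set $\Lambda:=\lambda_0+\sum_{b\in B}\lambda_b$. Write $L_k(b)$ for the lifted profile of type $b$. The length of $\scr{P}$ is Poisson with mean $\Lambda$, and its types are i.i.d.\ with probabilities $\lambda_b/\Lambda$. So by \eqref{eqn:minkowski},
\[
\E[\val(\scr{P})]=e^{-\Lambda}\sum_{k\ge0}\vol_{m+1+k}\Big(\sum_{b\in B\cup\{0\}}\lambda_bL_k(b)\Big).
\]
Consider a point $(\theta,y,z)$ of this Minkowski sum. There are $x_b\in\scr{N}_b$ with $\sum_{b\in B}\lambda_bx_b\le\theta$ and $0\le y\le\sum_{b\in B}\lambda_b\,w_b\cdot x_b$. Thus $0\le y\le\LP(w,\theta)$. Moreover, $z\ge0$ and $\sum_jz_j\le\Lambda-|\theta|$, where $|\theta|:=\sum_u\theta_u$. It follows that
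\[
\E[\val(\scr{P})]\le e^{-\Lambda}\sum_{k\ge0}\int_{\theta\ge0,\ |\theta|\le\Lambda}\LP(w,\theta)\,\frac{(\Lambda-|\theta|)^k}{k!}\,d\theta
\le\int_{\theta\ge0}\LP(w,\theta)\,e^{-|\theta|}\,d\theta=\E[\LP(w,Z)].
\]
By Lemma~\ref{lem:benchmark}, $\E[\val(\scr{P})]$ is at least $\E[\NC(G)]$ times the probability that there are at least $m+1$ dummies. This probability tends to $1$ as $\lambda_0\to\infty$.
\end{proof}

\section{Known I.I.D.\ Instance Model}\label{sec:iid}

Fix a $\kappa$-committable known i.i.d.\ input. Set $\lambda_b:=n\,r(b)$ and $H:=\E[\LP(w,Z)]$. We first design algorithms for the \textbf{Poisson model}, in which vertices of type $b$ arrive at rate $\lambda_b/\kappa$ during the time interval $[0,\kappa]$. If type $b$ proposes according to $\kappa x_b$ for some $x_b\in\scr{N}_b$, then proposals from type $b$ to $u$ occur at rate exactly $\lambda_bx_{u,b}$. The next lemma returns us to $n$ arrivals. Its proof is in Appendix~\ref{sec:deferred}.

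\begin{lemma}\label{lem:poisson}
Suppose that an algorithm for the Poisson model earns at least $\Gamma H$ in expectation, where $\Gamma\le1$. Suppose also that, given any history, it gains weight at rate at most $\LP(w,e\one)$. Then there is an algorithm for $n$ i.i.d.\ arrivals with competitive ratio $\Gamma-3/\sqrt n$.
\end{lemma}

We shall use that $\LP(g,\theta)$ is bounded, concave and non-decreasing in $\theta$. It is also Lipschitz in $\theta$, since each $\scr{N}_b$ is downward-closed and so the variables at one offline vertex can be scaled down on their own. Among optimal solutions, we always take the lexicographically largest.

\subsection{Vertex Weights and Free Disposal}

The algorithm and potential function of this subsection are those of Afshinmehr and Ashuri~\cite{AA}, applied to \ref{LP:budget} on a shorter horizon. We give the argument in full to show that it needs no property of $\scr{N}_b$ beyond those listed above. Let $c_u$ be the weight currently held by $u$, and define the residual gains $g(c)_{u,b}:=(w_{u,b}-c_u)^+$.

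\begin{algorithm}[H]
\caption{Known I.I.D.\ with Free Disposal}\label{alg:disposal}
\begin{algorithmic}[1]
\State Set $c_u\leftarrow0$ for each $u\in U$.
\For{each arrival $v$, of type $b$ at time $s\in[0,\kappa]$}
\State Let $x$ be an optimal solution for $\LP(g(c),e^s\one)$.
\State Let $v$ propose according to $\kappa x_b$.
\If{$v$ proposes to $u$ and $w_{u,b}>c_u$}
\State Match $v$ to $u$ and set $c_u\leftarrow w_{u,b}$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

For $h\ge0$, define
\[
\Phi(h,c):=\E[\LP(g(c),h\one+Z)],\qquad
d_u(h,c):=\Phi(h,c)-\E[\LP(g(c),h\one+Z-Z_u\one_u)]\ge0.
\]

\begin{lemma}\label{lem:potential}
We have $\partial_h\Phi(h,c)=\sum_ud_u(h,c)$. Moreover, for each $\delta\ge0$,
\[
\Phi(h,c)-\Phi(h,c+\delta\one_u)\le d_u(h,c)+h\delta.
\]
\end{lemma}
\begin{proof}
For a bounded continuous function $\psi$, the derivative of $\E[\psi(h+Z_u)]=e^h\int_h^\infty\psi(t)e^{-t}\,dt$ is $\E[\psi(h+Z_u)]-\psi(h)$. Apply this to each coordinate. The partial derivatives obtained are continuous, so the first claim follows from the chain rule.

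For the second claim, first reduce the budget of $u$ from $h+Z_u$ to $h$. This costs $d_u(h,c)$ in expectation. Then raise $c_u$ by $\delta$. Each gain at $u$ falls by at most $\delta$, so this costs at most $h\delta$. Restoring the budget cannot decrease the value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}, part 1]
Let $h=h(s):=e^s-1$ and $\sigma(s):=e^{-s}(1-\exp(e^s-e^\kappa))$. On $[0,\kappa]$ we have $\sigma\ge0$, $\sigma h\le1$ and $\sigma'=\sigma h-1$. Consider the potential
\[
\Psi(s,c):=\sum_uc_u+\sigma(s)\,\Phi(h(s),c).
\]
The vector $c$ is a Markov chain on a finite set. It moves to $c+g(c)_{u,b}\one_u$ at rate $\lambda_bx_{u,b}$. Write $\ell:=\LP(g(c),e^s\one)$, which is the rate at which the algorithm gains weight. Since $\E[h\one+Z]=e^s\one$, concavity gives $\ell\ge\Phi$. By Lemma~\ref{lem:potential} and the constraints $\sum_b\lambda_bx_{u,b}\le e^s$, the drift of $\Psi$ is at least
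\begin{align*}
\ell+\sigma'\Phi+\sigma e^s\sum_ud_u-\sigma\sum_{u,b}\lambda_bx_{u,b}\big(d_u+h\,g(c)_{u,b}\big)
&\ge(1-\sigma h)\,\ell+\sigma'\Phi\\
&=(1-\sigma h)(\ell-\Phi)\ge0.
\end{align*}
As $\sigma(\kappa)=0$, the expected final weight is at least $\Psi(0,0)=(1-\exp(1-e^\kappa))H$. Since $\ell\le\LP(w,e\one)$, Lemma~\ref{lem:poisson} applies.
\end{proof}

\subsection{Edge Weights without Disposal}

Now let $\kappa:=25/36$. For each $\theta$, let $x(\theta)$ be the optimal solution for $\LP(w,\theta)$. We have no control over how the value which $x(\theta)$ collects at $u$ varies with $\theta_u$. We therefore collect a constant fraction of this value for \emph{every} $\theta$. Small budgets use up offline vertices slowly, so we favour them early, and we compensate the large budgets later.

Let $I_1:=(1,\infty)$ and $I_2:=[0,1]$. Define $q_j:=\P[Z_u\in I_j]$ and $\mu_j:=\E[Z_u\mid Z_u\in I_j]$, so that
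\[
q_1=\frac1e,\qquad\mu_1=2,\qquad q_2=1-\frac1e,\qquad\mu_2=\frac{e-2}{e-1}.
\]
\emph{Phase 1} is the interval $[0,s_1)$ with $s_1:=0.41$, and \emph{phase 2} is $[s_1,\kappa]$. Define a continuous function $\gamma$ by $\gamma(0)=0$ and $\gamma'=1-\mu_j\gamma$ in phase $j$. It is increasing, and
\begin{align*}
\gamma(s_1)&=\frac{1-e^{-2s_1}}2=0.27978\ldots<q_1,\\
\gamma(\kappa)&=\gamma(s_1)+\big(1-\mu_2\gamma(s_1)\big)\frac{1-e^{-\mu_2(\kappa-s_1)}}{\mu_2}=0.5166\ldots<q_2.
\end{align*}
Integrating the differential equation gives
\begin{equation}\label{eqn:losses}
\frac1{q_1}\int_0^{s_1}\gamma=\frac{s_1-\gamma(s_1)}{\mu_1q_1}<0.1771,\qquad
\frac1{q_2}\int_{s_1}^{\kappa}\gamma=\frac{\kappa-s_1-\gamma(\kappa)+\gamma(s_1)}{\mu_2q_2}<0.1803.
\end{equation}
At time $s$ in phase $j$, define two probability densities on $[0,\infty)$:
\[
f^{\mathrm{cl}}_s(t):=\frac{e^{-t}\,\one_{[t\in I_j]}}{q_j},\qquad
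f^{\mathrm{op}}_s(t):=\frac{e^{-t}-\gamma(s)f_s^{\mathrm{cl}}(t)}{1-\gamma(s)}.
\]
The second is non-negative because $\gamma(s)\le q_j$. Its mean is $\eta(s):=\gamma'(s)/(1-\gamma(s))$, which is less than $e$.

\begin{algorithm}[H]
\caption{Known I.I.D.\ with Edge Weights}\label{alg:edge}
\begin{algorithmic}[1]
\State Declare each $u\in U$ to be open.
\For{each arrival $v$, of type $b$ at time $s\in[0,\kappa]$}
\State Independently for each $u$, draw $\theta_u$ from $f_s^{\mathrm{op}}$ if $u$ is open, and from $f_s^{\mathrm{cl}}$ if it is closed.
\State Let $v$ propose according to $\kappa\,x_b(\theta)$.
\If{$v$ proposes to an open vertex $u$}
\State Match $v$ to $u$ and close $u$.
\EndIf
\EndFor
\State Throughout, also close each open $u$ without matching it, so that its total closing rate is $\eta(s)$.\label{line:topup}
\end{algorithmic}
\end{algorithm}

Line~\ref{line:topup} is a form of vertex attenuation, as used in \cite{Brubach}. It is well defined: given the set of open vertices, an open vertex $u$ is matched at rate $\E[\sum_b\lambda_bx_{u,b}(\theta)]\le\E[\theta_u]=\eta(s)$.

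\begin{proof}[Proof of Theorem~\ref{thm:iid}, part 2]
Vertices close one at a time, and each open vertex closes at rate $\eta(s)$ whatever the status of the others. Hence at time $s$ the vertices are closed independently, each with probability $\gamma(s)$. Since $\gamma f^{\mathrm{cl}}_s+(1-\gamma)f^{\mathrm{op}}_s$ is the exponential density, the vector $\theta$ drawn at time $s$ is distributed as $Z$. In phase $j$,
\[
\P[u\text{ is open}\mid\theta]=1-\frac{\gamma(s)}{q_j}\,\one_{[\theta_u\in I_j]}.
\]
Let $W_u(\theta):=\sum_b\lambda_bw_{u,b}\,x_{u,b}(\theta)\ge0$, so that $\sum_u\E[W_u(Z)]=H$. The expected weight of the matching is
\[
\sum_u\E\left[W_u(Z)\left(\kappa-\frac{\one_{[Z_u\in I_1]}}{q_1}\int_0^{s_1}\gamma-\frac{\one_{[Z_u\in I_2]}}{q_2}\int_{s_1}^\kappa\gamma\right)\right]\ge(\kappa-0.1803)H\ge0.514\,H,
\]
by \eqref{eqn:losses}. Finally, fix the set of open vertices. Average $x(\theta)$ over the draw of $\theta$, and set its entries at closed vertices to $0$. The result is feasible for the budgets $\eta(s)\one$, and its value is the rate at which the algorithm gains weight. So Lemma~\ref{lem:poisson} applies.
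\end{proof}

\section{Known I.D.\ and Worst-case Instance Models}\label{sec:id}

In this section we follow the approach of \cite{BM}. We use the rank-one contention resolution schemes of \cite{Ezra,LS} and the secretary algorithm of \cite{KRTV}. The only change to their analysis is that each offline vertex now has load at most $\kappa$.

\begin{theorem}\label{thm:id}
For edge-weighted $\kappa$-committable inputs, the following ratios are attainable against the non-committal benchmark:
\begin{enumerate}
\item $\kappa/(1+\kappa)$ for known i.d.\ inputs in the AOM.
\item $1-e^{-\kappa}$ for known i.d.\ inputs in the ROM.
\item $\kappa^{1/(1-\kappa)}$ asymptotically for worst-case instances in the ROM, provided $\kappa<1$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:marginals}
For a stochastic graph $G$, let $x_{u,v}$ be the probability that the benchmark matches $(u,v)$. Then $x_v\in\scr{N}_v$ for each $v$, and $\sum_vx_{u,v}\le1$ for each $u$.
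\end{lemma}
\begin{proof}
Fix the states of all edges outside $\partial(v)$. The behaviour of the benchmark at $v$ is then a non-committal strategy. Averaging over the fixed states gives $x_v\in\scr{N}_v$. The second claim holds since the output is a matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
For a known i.d.\ input, let $x_{u,i}(b)$ be the probability that the benchmark matches $v_i$ to $u$, given that $v_i$ has type $b$. By Lemma~\ref{lem:marginals} and convexity, $(x_{u,i}(b))_{u\in U}\in\scr{N}_b$. Let $v_i$ propose according to $\kappa$ times this vector. The proposals have expected total weight $\kappa\,\E[\NC(G)]$. Each $v_i$ proposes to $u$ independently with probability $z_{u,i}:=\kappa\sum_br_i(b)x_{u,i}(b)$, and $\sum_iz_{u,i}\le\kappa$.

In the AOM, let $c:=1/(1+\kappa)$. An unmatched vertex $u$ accepts a proposal from $v_i$ with probability $c/(1-c\sum_jz_{u,j})\le1$, where $j$ ranges over the earlier arrivals. By induction, $u$ is unmatched with probability $1-c\sum_jz_{u,j}$ when $v_i$ arrives, independently of the type and proposal of $v_i$. So each proposal is accepted with probability $c$.

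In the ROM, draw $n$ independent uniform times in $[0,1]$ and assign them to the arrivals in increasing order. The times of $v_1,\dots,v_n$ are then independent and uniform. A proposal from $v_i$ to $u$ at time $t$ is kept with probability $e^{-tz_{u,i}}$, and $u$ accepts the first proposal which is kept. Such a proposal is accepted with probability
\[
e^{-tz_{u,i}}\prod_{j\ne i}\Big(1-\int_0^tz_{u,j}e^{-sz_{u,j}}\,ds\Big)=e^{-t\sum_jz_{u,j}}\ge e^{-\kappa t}.
\]
The ratio is therefore at least $\kappa\int_0^1e^{-\kappa t}\,dt=1-e^{-\kappa}$.

For a worst-case instance, let $\alpha:=\kappa^{1/(1-\kappa)}$, and pass on the first $\tau:=\lceil\alpha n\rceil$ arrivals. Let $V_t$ be the set of the first $t$ arrivals. For $t>\tau$, maximize $\sum w_{u,v}x_{u,v}$ on $U\cup V_t$ subject to the constraints of Lemma~\ref{lem:marginals}, breaking ties as a function of the set $V_t$. Let the new vertex $v$ propose according to $\kappa x_v$, and accept if possible. The optimum on $V_t$ has expectation at least $(t/n)\NC(G)$, and $v$ is uniform in $V_t$. So the proposal has expected weight at least $\kappa\,\NC(G)/n$.

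Given $V_j$ and all later arrivals and proposals, the $j^{th}$ arrival is uniform in $V_j$. It therefore proposes to a fixed $u$ with probability at most $\kappa/j$. Hence, conditional on the proposal of step $t$, its endpoint is unmatched with probability at least $\prod_{j=\tau+1}^{t-1}(1-\kappa/j)=(1-o(1))(\tau/t)^\kappa$. The asymptotic ratio is at least $\kappa\int_\alpha^1(\alpha/t)^\kappa\,dt=\alpha$.
\end{proof}

\section{Impossibility Results}\label{sec:hardness}

\begin{theorem}\label{thm:hardness}
Consider downward-closed constraints and the non-committal benchmark.
\begin{enumerate}
\item For vertex-weighted known i.i.d.\ inputs and any $n$, no competitive ratio exceeds $2/3$.
\item For edge-weighted known i.d.\ inputs in the AOM, no competitive ratio exceeds $122/245<0.498$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, let each arrival be the vertex of Example~\ref{ex:gap} with probability $\delta/n$, and let it have no active edges otherwise. By Lemma~\ref{lem:stop}, an online algorithm earns at most $\delta$ in expectation, even with free disposal. The benchmark earns at least $1-e^{-\delta}$ times its value in the example, which can be made arbitrarily close to $3/2$. Now let $\delta\to0$.

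For the second part, let $m=2k+1$. The first $m$ arrivals are deterministic. Each has a single edge, of probability $1$ and weight $\frac5{16m}$, and these edges form a perfect matching of $U$. The type of the last arrival is a uniformly random partition of $U$ into a vertex $u_0$ and two sets $A,A'$ of size $k$. Its edges are as follows:
\begin{itemize}
\item The edge to $u_0$ has weight $1$ and probability $1/4$.
\item Each edge to $A$ has weight $1$ and probability $1/(12k)$.
\item Each edge to $A'$ has weight $k/16$ and probability $1/k^2$.
\end{itemize}
The edges probed at this vertex must all lead into $\{u_0\}\cup A$, or all lead into $\{u_0\}\cup A'$.

The benchmark probes the edge to $u_0$. If it is active, it probes the edges to $A'$, and otherwise those to $A$. It keeps all but at most one of the first $m$ edges. As $k\to\infty$, its value is at least
\[
\frac5{16}+\frac14\Big(1+\frac1{16}\Big)+\frac34\big(1-e^{-1/12}\big)-o(1)\ge\frac{245}{384}-o(1),
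\]
where we used that $1-e^{-1/12}\ge23/288$.

Now consider an online algorithm, and condition on the set $R$ of offline vertices which it leaves for the last arrival. This set is independent of the partition. Write $|R|=ym$. Let $I$ be the indicator of $u_0\in R$, and let $Y$ and $Y'$ be the fractions of $A$ and $A'$ which lie in $R$. By Lemma~\ref{lem:stop} and a union bound, the expected gain from the last arrival, given its type, is at most
\[
\max\Big\{\frac I4+\Big(1-\frac I4\Big)\frac Y{12},\ \ \frac I4+\frac{Y'}{16}\Big\}\le\frac I4+\Big(1-\frac I4\Big)\frac{\max(Y,Y')}{12}.
\]
Each of $I$, $Y$ and $Y'$ has mean $y$, and the last two have variance at most $1/(4k)$. The algorithm thus earns at most
\[
\frac5{16}(1-y)+\frac y4+\Big(1-\frac y4\Big)\frac y{12}+\frac1{12\sqrt k}=\frac5{16}+\frac{y-y^2}{48}+o(1)\le\frac{122}{384}+o(1).\qedhere
\]
\end{proof}

\section{Conclusion and Open Problems}

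With known i.i.d.\ arrivals and patience values, the barrier of $0.51$ is asymptotically a property of the standard LP and not of the non-committal benchmark. For non-identical distributions in random order this remains undecided. By Theorem~\ref{thm:id}, it would suffice to lower the matroid constant of Theorem~\ref{thm:gap} from $1.44$ to $1.39$. Alternatively, Lemma~\ref{lem:benchmark} holds for every stochastic graph, and only our evaluation of the mixed volume uses Poisson arrivals. Can this lemma be used directly to design algorithms for prophet secretary matching?

The instance of Theorem~\ref{thm:hardness} uses a constraint which is not a matroid. Is $1/2$ attainable in the AOM for patience values? Is $1/e$ attainable for worst-case instances in the ROM? Finally, we leave open the exact adaptivity gap of the expected maximum under downward-closed constraints, which lies between $3/2$ and $25/16$.

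\appendix

\section{Deferred Proofs}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
We may assume that $\Gamma>3/\sqrt n$. Let $O_j$ be the expected value of the benchmark on $j$ i.i.d.\ vertices, which is non-decreasing in $j$. Given $j\le n$ vertices, the benchmark can simulate $n-j$ more, shuffle all $n$ of them, run its optimal strategy, and keep the edges of the real vertices. Thus $O_j\ge(j/n)\,O_n$. If $N$ is Poisson with mean $n$, then $\E[(n-N)^+]=\frac12\E|N-n|\le\sqrt n/2$. By Theorem~\ref{thm:relaxation},
\[
H\ge\E[O_N]\ge\Big(1-\frac1{2\sqrt n}\Big)O_n.
\]

Given $n$ arrivals, draw the points $T_1<T_2<\cdots$ of a Poisson process of rate $n/\kappa$. Present the $i^{th}$ arrival to the Poisson algorithm at time $T_i$, and ignore it if $T_i>\kappa$. Compared with the Poisson model, we lose only the weight gained after the stopping time $T_n$. This time has mean $\kappa$ and variance $\kappa^2/n$, so the expected loss is at most
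\[
\E[(\kappa-T_n)^+]\cdot\LP(w,e\one)\le\frac{\LP(w,e\one)}{2\sqrt n}.
\]
Scaling a solution by $1/e$ shows that $\LP(w,e\one)\le e\,\LP(w,\one)$. Scaling its entries at each $u$ by $\min(1,Z_u)$ shows that $H\ge(1-1/e)\LP(w,\one)$. Hence $\LP(w,e\one)\le5H$, and the algorithm earns at least
\[
\Big(\Gamma-\frac5{2\sqrt n}\Big)H\ge\Big(\Gamma-\frac3{\sqrt n}\Big)O_n.\qedhere
\]
\end{proof}

\end{document}
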